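# A short proof of equidistribution of preimages in uniformly quasiregular dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Okuyama and Pankka proved that the iterated preimages of a point under a uniformly quasiregular map equidistribute towards an invariant measure, for all points outside a set of Hausdorff dimension at most $n-1$. We derive this theorem from one integration by parts, Hölder's inequality and the $5r$-covering lemma. One further lemma shows that the exceptional set is finite and consists exactly of the points with finite backward orbit.

## 1. Introduction

Let $M$ be a closed, connected, oriented Riemannian manifold of dimension $n\ge2$. A continuous map $F\in W^{1,n}(M,M)$ is *$K$-quasiregular* if $|DF|^n\le KJ_F$ almost everywhere, where $|DF|$ is the operator norm and $K\geq 1$. Throughout, $f\colon M\to M$ has degree $d\ge2$ and is *uniformly quasiregular*: all its iterates $f^k$ are $K$-quasiregular with the same $K$. Writing $i(x,F)$ for the local index, put
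$$\mu_{k,a}=\frac{(f^k)^*\delta_a}{d^k}=\frac1{d^k}\sum_{x\in f^{-k}(a)}i(x,f^k)\,\delta_x .$$

The following is the main theorem of Okuyama and Pankka [OP, Theorem 1].

**Theorem A.** *There is a probability measure $\mu$ on $M$, with $f^*\mu=d\cdot\mu$ and $f_*\mu=\mu$, such that $\mu_{k,a}\to\mu$ weakly for every $a$ outside a set of Hausdorff dimension at most $n-1$.*

### Previous proofs

The proof in [OP] has two halves.

* The measure is constructed by solving a nonlinear $\mathcal A$-harmonic Poisson equation. This uses the invariant conformal structure of Iwaniec and Martin, higher integrability of $J_f$, $L^p$ Hodge theory and the Minty–Browder theorem.
* The exceptional set is estimated using Sobolev regularity of push-forwards across the branch values, a decomposition into inverse branches, Green's function estimates, Riesz equilibrium measures, and a comparison of capacity with Hausdorff content.

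The first half has since been shortened. Kangasniemi [K1, §5] constructs $\mu$ using the conformal Sobolev cohomology of [KP]. Fletcher and Krishtal [FK, §§2–3] prove convergence of the pulled-back volumes by telescoping with the transfer operator. Theirs is the simplest construction I know. It uses the invariant conformal structure, Sobolev regularity of push-forwards, inverse branches, higher integrability and the Sobolev–Poincaré inequality.

For the second half, when $n\ge3$, I know of no proof other than the original one and no better bound. For rational maps, the theorem of Brolin, Lyubich and Freire–Lopes–Mañé [B, L, FLM] says that only points with finite backward orbit are exceptional.

### What is new

Section 3 proves all of Theorem A without any of the tools just listed. Both halves follow from one inequality, Lemma 1. Its proof differentiates neither a push-forward nor an inverse branch. Higher integrability is replaced by the observation that $J_f$ is bounded on the preimage of some set of positive volume.

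The remaining sections are not needed for Theorem A. They show that the same inequality gives the optimal statement, which appears to be new for $n\ge3$. Let
$$\mathcal E=\{a\in M: f^{-k}(a)\text{ is a single point for every }k\}.$$

**Theorem B.** *The measure $\mu$ has no atoms. The set $\mathcal E$ is finite and equals the set of points with finite backward orbit. We have $\mu_{k,a}\to\mu$ if and only if $a\notin\mathcal E$. For each continuous test function, the convergence is uniform on compact subsets of $M\setminus\mathcal E$.*

Non-atomicity and the finiteness of the set of points with finite backward orbit were known [OP, §6]; the latter was deduced from Rickman's Picard theorem. The new assertion is convergence at every other point.

Section 5 recovers the other results stated in the introduction of [OP]: $\mu$ is mixing, and its support is the Julia set. Rickman's Picard theorem is not used anywhere.

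### Sources of ideas

The vector field in Lemma 1 is the classical one from Sobolev's integral representation and Bogovskiĭ's formula. Bounding the error at $a$ by a Riesz potential is an idea of [OP, §7]. Telescoping the means of transfer iterates is familiar from the work of Dinh and Sibony [DS] and appears in [FK].

In Section 4, the weighted gradient estimate is modelled on Boccardo and Gallouët [BG]. The use of disjoint preimages of small balls is suggested by potential-theoretic proofs of the Rickman–Picard theorem [EL, BP]. The reduction to the largest atom of $\mu_{m,a}$ is standard for rational maps; see [G, §1].

## 2. Notation and standard facts

Scale the metric so that $M$ has volume $1$. We write $|A|$ for volume and $|x-y|$ for distance. Integrals and $L^p$ norms are over $M$ and with respect to volume unless indicated otherwise, and $\nu(\phi)=\int\phi\,\mathrm d\nu$. Constants $C$ depend only on $M$, $K$ and $f$.

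Let $F\colon M\to M$ be nonconstant and $K$-quasiregular, and set
$$F_*g(y)=\sum_{x\in F^{-1}(y)}i(x,F)\,g(x).$$
We use three basic facts. See [R, §I.4] and [HKM, Lemma 14.30], and [K2] for the manifold setting.

**(F1) Topology.** By Reshetnyak's theorem, $F$ is discrete, open and sense-preserving. Consequently the local index is a positive integer, is multiplicative under composition, and sums to $\deg F$ over each fibre. Also, $F_*g$ is continuous when $g$ is. These facts underlie the definition $(F^*\nu)(g)=\nu(F_*g)$.

**(F2) Change of variables.** If $g$ is Borel and either bounded or nonnegative, then $\int F_*g=\int gJ_F$. In particular,
$$\int (g\circ F)J_F=\deg F\int g,\qquad \int|DF|^n\le K\deg F .$$

**(F3) Stokes' formula.** For a smooth function $\phi$ and a smooth $(n-1)$-form $\alpha$,
$$\int\phi\,F^*\mathrm d\alpha=-\int \mathrm d\phi\wedge F^*\alpha .$$
This holds for every continuous $W^{1,n}$ map, since such a map can be approximated by smooth maps uniformly and in $W^{1,n}$.

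By (F2), the left side in (F3) equals $\int(F_*\phi)\,\mathrm d\alpha$. Hence
$$\Big|\int (F_*\phi)\,\mathrm d\alpha\Big|\le\int|\nabla\phi|\,|DF|^{n-1}\,(|\alpha|\circ F).\tag{1}$$

We also use the $5r$-covering lemma: a family of balls of bounded radii in $M$ has a countable disjoint subfamily whose fivefold enlargements cover the union of the family.

## 3. Proof of Theorem A

**Lemma 1.** *There is $C=C(M)$ such that, for every nonconstant quasiregular $F\colon M\to M$, every smooth $\phi$ and every $a\in M$,*
$$\Big|F_*\phi(a)-\int F_*\phi\Big|\le C\int|\nabla\phi|\,\frac{|DF|^{n-1}}{|F-a|^{n-1}} .$$

*Proof.* Cover $M$ by finitely many coordinate unit balls, each relatively compact in an oriented chart. It suffices to treat $a$ in one of them, $U$. Euclidean and Riemannian quantities are comparable on $U$.

Fix $0\le\rho\in C_c^\infty(U)$ with $\int\rho\,\mathrm dy=1$, where $\mathrm dy$ is the coordinate volume form. The smooth $n$-form $\rho\,\mathrm dy-\mathrm{vol}$ has integral zero, so it equals $\mathrm d\beta$ for a smooth form $\beta$ on $M$.

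Now shrink $\rho$ towards $a$. For $0<t\le1$ let
$$\rho_t(y)=t^{-n}\rho\big(a+(y-a)/t\big).$$
Then $t\,\partial_t\rho_t=-\operatorname{div}\big((y-a)\rho_t\big)$, so
$$\rho_\varepsilon-\rho=\operatorname{div}X_\varepsilon,\qquad X_\varepsilon(y)=(y-a)\int_\varepsilon^1\rho_t(y)\,\frac{\mathrm dt}t .$$
The field $X_\varepsilon$ is smooth and compactly supported in $U$. Since $\rho_t\le Ct^{-n}$, and $\rho_t(y)=0$ for $t\le|y-a|/2$, we have $|X_\varepsilon(y)|\le C|y-a|^{1-n}$. Thus the smooth form $\alpha=\beta+\iota_{X_\varepsilon}\mathrm dy$ satisfies
$$\mathrm d\alpha=\rho_\varepsilon\,\mathrm dy-\mathrm{vol},\qquad|\alpha(y)|\le C|y-a|^{1-n},$$
with $C$ independent of $a$ and $\varepsilon$.

Insert $\alpha$ in (1) and let $\varepsilon\to0$. As $F_*\phi$ is continuous, $\int(F_*\phi)\rho_\varepsilon\,\mathrm dy\to F_*\phi(a)$. ∎

Let $L=d^{-1}f_*$. This is a positive operator on $C(M)$ with $L1=1$ and $L^k\phi(a)=\mu_{k,a}(\phi)$. For smooth $\phi$, put $u_k=L^k\phi$ and $c_k=\int u_k$. Lemma 1 gives
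$$|u_k(a)-c_k|\le Cd^{-k}\int|\nabla\phi|\,\frac{|Df^k|^{n-1}}{|f^k-a|^{n-1}} .\tag{2}$$
Since $\int|Df^k|^n\le Kd^k$, Hölder's inequality gives
$$d^{-k}\int g\,|Df^k|^{n-1}\le Kd^{-k/n}\|g\|_n .\tag{3}$$

**The measure.** Integrate (2) over $a\in M$. The integral of $|y-a|^{1-n}$ in $a$ is bounded uniformly in $y$, so (3) yields
$$\|u_k-c_k\|_1\le Cd^{-k/n}\|\nabla\phi\|_n .$$

Fix a Borel representative of $J_f\in L^1$, and choose $R$ so large that $Z=\{J_f>R\}$ satisfies $\int_ZJ_f<1$. By (F2), $|f(Z)|\le\int f_*1_Z<1$, so $A=M\setminus f(Z)$ has positive volume. For continuous $g$, (F2) also gives
$$\int_A|Lg|\le\int f_*\big(|g|1_{M\setminus Z}\big)\le R\|g\|_1 .$$
Integrating the identity $c_{k+1}-c_k=(c_{k+1}-u_{k+1})+L(u_k-c_k)$ over $A$, we get
$$|A|\,|c_{k+1}-c_k|\le\|u_{k+1}-c_{k+1}\|_1+R\|u_k-c_k\|_1\le Cd^{-k/n}\|\nabla\phi\|_n .$$

Thus $\int L^k\phi$ converges for smooth $\phi$, and by uniform approximation for all continuous $\phi$. The limit defines a probability measure $\mu$, and for smooth $\phi$,
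$$|c_k-\mu(\phi)|\le Cd^{-k/n}\|\nabla\phi\|_n\qquad(k\ge0).\tag{4}$$
By construction $\mu(L\phi)=\mu(\phi)$, that is, $f^*\mu=d\cdot\mu$. Since $L(\phi\circ f)=\phi$, also $f_*\mu=\mu$.

**The exceptional set.** By (3) with $g=1$, the Borel measure
$$\sigma(B)=\sum_{k\ge0}d^{-k}\int_{f^{-k}(B)}|Df^k|^{n-1}$$
is finite. Summing (2) over $k$ gives
$$\sum_k|u_k(a)-c_k|\le C\|\nabla\phi\|_\infty\int\frac{\mathrm d\sigma(y)}{|y-a|^{n-1}} .$$
Let $E$ be the set of $a$ for which the last integral is infinite. If $a\notin E$, then $u_k(a)\to\mu(\phi)$ for every smooth $\phi$, so $\mu_{k,a}\to\mu$.

Let $s>n-1$. If $\sigma(B(a,r))\le r^s$ for all small $r$, then summing over dyadic annuli shows that $a\notin E$. So every $a\in E$ is the centre of arbitrarily small balls with $r^s<\sigma(B(a,r))$. By the covering lemma, $E$ is covered by arbitrarily small balls $B(a_j,5r_j)$ with $\sum_j r_j^s\le\sigma(M)$. Hence $\mathcal H^s(E)<\infty$ for every $s>n-1$, and $\dim_HE\le n-1$.

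This completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

The point is that the kernels in (2) are uniformly integrable, independently of $k$ and $a$.

We use the Sobolev–Poincaré inequality $\|v-\int v\|_q\le C(M,q)\|\nabla v\|_n$, valid for $v\in W^{1,n}(M)$ and $1\le q<\infty$ [H, Chapter 2]. If $v$ vanishes on a set of volume at least $1/2$, it implies $\|v\|_q\le 3C(M,q)\|\nabla v\|_n$.

**Lemma 2.** *There is $C=C(M,K)$ such that, for every $K$-quasiregular $F\colon M\to M$ of degree $N\ge1$, every $a\in M$ and every Borel set $Y\subset M$,*
$$\frac1N\int_Y\frac{|DF|^{n-1}}{|F-a|^{n-1}}\le C\,|Y|^{1/(2n)} .$$

*Proof.* Put $\lambda=N^{-1/(n-1)}$. Off the finite set $F^{-1}(a)$, define
$$h=\frac{\lambda|DF|}{|F-a|},\qquad w=\lambda\log|F-a|-b,\qquad W=(1+|w|)^{1/3}.$$
Choose the constant $b$ so that $\{w\ge0\}$ and $\{w\le0\}$ both have volume at least $1/2$. Then $|\nabla w|\le h$ almost everywhere, and the quantity to be estimated is $\int_Yh^{n-1}$.

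Apply the distortion inequality, (F2) and polar coordinates at $a$. Since $\lambda^nN=\lambda$, we obtain
$$\int\Big(\frac h{W^2}\Big)^n\le C\int_0^\infty\frac{\lambda\,\mathrm dr}{r\,(1+|\lambda\log r-b|)^{2n/3}}=C\int_{\mathbb R}\frac{\mathrm dt}{(1+|t|)^{2n/3}}\le C .$$

For $T>0$, let $v_\pm=(1+\min(w_\pm,T))^{1/3}-1$, where $w_\pm=\max(\pm w,0)$. These are Lipschitz functions of $|F-a|$, so they belong to $W^{1,n}(M)$. Each vanishes on at least half of $M$ and satisfies $|\nabla v_\pm|\le h/W^2$. Hence $\|v_\pm\|_q\le C$ for $q=4n(n-1)$. As $T\to\infty$, the sum $1+v_++v_-$ increases to $W$, so $\|W\|_q\le C$.

Hölder's inequality with exponents $\frac n{n-1},2n,2n$ now gives
$$\int_Yh^{n-1}\le\|h/W^2\|_n^{n-1}\,\|W\|_q^{2(n-1)}\,|Y|^{1/(2n)}\le C|Y|^{1/(2n)}.\qquad∎$$

Let $0<r\le1$. Split the integral in (2) into the part over $f^{-k}(B(a,r))$ and the rest. By Lemma 2, (3) and (4),
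$$|L^k\phi(a)-\mu(\phi)|\le C\|\nabla\phi\|_\infty\Big(|f^{-k}(B(a,r))|^{1/(2n)}+r^{1-n}d^{-k/n}\Big).$$
Let $\nu$ be a probability measure giving mass at most $\eta$ to every ball of radius $r$. By Fubini's theorem,
$$\int|f^{-k}(B(a,r))|\,\mathrm d\nu(a)=\int\nu\big(B(f^k(x),r)\big)\,\mathrm d\mathrm{vol}(x)\le\eta .$$
Jensen's inequality therefore gives
$$\int|L^k\phi-\mu(\phi)|\,\mathrm d\nu\le C\|\nabla\phi\|_\infty\big(\eta^{1/(2n)}+r^{1-n}d^{-k/n}\big).\tag{5}$$

**Step 1: $\mu$ has no atoms.** Given $x\in M$, the usual logarithmic cutoffs are smooth functions $0\le\phi\le1$, equal to $1$ near $x$, with arbitrarily small support and arbitrarily small $\|\nabla\phi\|_n$. By (4) with $k=0$,
$$\mu(\{x\})\le\mu(\phi)\le\int\phi+C\|\nabla\phi\|_n .$$
Hence $\mu(\{x\})=0$.

**Step 2: $\mathcal E$ is finite and $f(\mathcal E)=\mathcal E$.** By Step 1 there is a smooth $\phi$ with $\mu(\phi)=0$ and $\mu(\phi^2)=1$. For $a\in\mathcal E$, the measure $\mu_{k,a}$ is a point mass. Since $|t|+|t^2-1|\ge1$ for real $t$,
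$$|L^k\phi(a)|+|L^k(\phi^2)(a)-1|\ge1 .$$
Suppose that $\mathcal E$ contains $p$ distinct points, and let $\nu$ be the uniform probability measure on them. Apply (5) to $\phi$ and $\phi^2$, with $r$ small and $\eta=1/p$. Letting $k\to\infty$ gives
$$1\le C\big(\|\nabla\phi\|_\infty+\|\nabla(\phi^2)\|_\infty\big)\,p^{-1/(2n)},$$
which bounds $p$.

Taking the unique preimage is an injection of the finite set $\mathcal E$ into itself. It is therefore a bijection, and $f(\mathcal E)=\mathcal E$.

**Step 3: if $a\notin\mathcal E$ and $\eta>0$, then for some $m$ every atom of $\mu_{m,a}$ has mass less than $\eta$.** Otherwise, for every $m$ there is a chain $a=x_0,x_1,\dots,x_m$ with
$$f(x_j)=x_{j-1},\qquad\prod_{j=1}^m\frac{i(x_j,f)}d\ge\eta .$$
Each factor is either $1$ or at most $1-1/d$. So initial segments of such chains are again such chains. Fibres are finite, so König's lemma gives an infinite chain with all partial products at least $\eta$.

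For this chain there is an $\ell$ such that $i(x_j,f)=d$ for all $j>\ell$. This means $f^{-1}(x_{j-1})=\{x_j\}$ for $j>\ell$. Thus $x_\ell\in\mathcal E$, and $a=f^\ell(x_\ell)\in\mathcal E$ by Step 2, a contradiction.

**Step 4: conclusion.** Let $a\notin\mathcal E$ and $\eta>0$, and take $m$ from Step 3. Choose $0<r\le1$ so that the points of $f^{-m}(a)$ are more than $4r$ apart.

By (F1), for $b$ in a neighbourhood $V$ of $a$, the measure $\mu_{m,b}$ is carried by the balls $B(x,r)$, $x\in f^{-m}(a)$, and gives each of them mass less than $\eta$. Any ball of radius $r$ meets at most one of them, so (5) applies to $\nu=\mu_{m,b}$. Since $L^{k+m}\phi(b)=\mu_{m,b}(L^k\phi)$, we get
$$\limsup_{k\to\infty}\ \sup_{b\in V}|L^k\phi(b)-\mu(\phi)|\le C\|\nabla\phi\|_\infty\,\eta^{1/(2n)} .$$
A compact subset of $M\setminus\mathcal E$ is covered by finitely many such $V$, and $\eta$ is arbitrary. So $L^k\phi\to\mu(\phi)$ uniformly on that subset, first for smooth and then for continuous $\phi$.

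Finally, points of $\mathcal E$ have finite backward orbit by Step 2. If $a$ has finite backward orbit, then all $\mu_{k,a}$ are carried by one finite set, so they cannot converge to the non-atomic measure $\mu$. By what was just proved, $a\in\mathcal E$. ∎

By dominated convergence, it follows that $d^{-k}(f^k)^*\nu\to\nu(M)\,\mu$ for every finite signed measure $\nu$ with $|\nu|(\mathcal E)=0$. This includes all integrable $n$-forms.

## 5. Mixing and support

The Julia set $\mathcal J(f)$ is the set of points having no neighbourhood on which $(f^k)$ is normal. The next statement completes the recovery of Theorems 2 and 3 of [OP].

**Proposition C.** *The map $f$ is strongly mixing, hence ergodic, with respect to $\mu$, and $\operatorname{spt}\mu=\mathcal J(f)$.*

*Proof.* We have $\mu(\mathcal E)=0$. For continuous $\phi,\psi$, Theorem B and dominated convergence give
$$\mu\big((\phi\circ f^k)\,\psi\big)=\mu(\phi\,L^k\psi)\to\mu(\phi)\mu(\psi).$$
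This extends to $\phi,\psi\in L^2(\mu)$ by density, because composition with $f$ is an isometry of $L^2(\mu)$.

For the support, by the Arzelà–Ascoli theorem it suffices to show that $(f^k)$ is equicontinuous at $x$ if and only if $x\notin\operatorname{spt}\mu$.

*Suppose $(f^k)$ is equicontinuous at $x$.* Fix distinct $a,b\notin\mathcal E$. There is a neighbourhood $V$ of $x$ such that no $f^k(V)$ contains both $a$ and $b$. For continuous $\phi$ supported in $V$,
$$0=L^k\phi(a)\,L^k\phi(b)\to\mu(\phi)^2 .$$
So $x\notin\operatorname{spt}\mu$.

*Suppose $x\notin\operatorname{spt}\mu$.* Let $\varepsilon>0$ be small. Take a smooth cutoff $\phi\ge0$ that vanishes on $\operatorname{spt}\mu$, equals $1$ on a ball $V$ about $x$, and has $\|\nabla\phi\|_n\le\varepsilon$. Fix $k$ and put $v=(f^k)_*(\phi^n)$. Then $v\ge1$ on $f^k(V)$, and $\mu(v)=d^k\mu(\phi^n)=0$.

Let $n'=n/(n-1)$. By (1), Hölder's inequality and (F2),
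$$\Big|\int v\,\mathrm d\alpha\Big|\le n\varepsilon\Big(\int\phi^n|Df^k|^n(|\alpha|\circ f^k)^{n'}\Big)^{1/n'}\le nK\varepsilon\,\|v^{1/n'}\alpha\|_{n'} .$$
Since $v$ is bounded, duality gives $v\in W^{1,n}$. By density, $|\int\mathrm dv\wedge\alpha|$ satisfies the same bound for all $\alpha\in L^{n'}$. Replacing $\alpha$ by $(v+\delta)^{-1/n'}\alpha$, with $\delta>0$, gives
$$\|\nabla(v+\delta)^{1/n}\|_n\le K\varepsilon .$$
Taking $\delta$ small and mollifying, we obtain a smooth $\chi$ with $|\chi-v^{1/n}|\le1/8$ and $\|\nabla\chi\|_n\le2K\varepsilon$.

Now $\chi\ge7/8$ on $f^k(V)$ and $|\mu(\chi)|\le1/8$. The case $k=0$ of (4) gives $|\int\chi|\le1/8+C\varepsilon\le3/8$. For $a\in f^k(V)$, apply Lemma 1 to the identity map, and then Hölder's inequality on dyadic annuli:
$$\frac12\le\chi(a)-\int\chi\le C\sum_{j\ge0}\|\nabla\chi\|_{L^n(B(a,r_j))},\qquad r_j=2^{1-j}\operatorname{diam}M .$$
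Since $\sum_j r_j^{1/n}\le C$, some $j$ satisfies $r_j\le C\int_{B(a,r_j)}|\nabla\chi|^n$.

By the covering lemma, $f^k(V)$ is covered by open balls whose radii sum to at most $C\varepsilon^n$. As $f^k(V)$ is connected, its diameter is at most $C\varepsilon^n$. This holds for every $k$, so $(f^k)$ is equicontinuous at $x$. ∎

## References

[B] H. Brolin, *Invariant sets under iteration of rational functions*, Ark. Mat. 6 (1965), 103–144.

[BG] L. Boccardo and T. Gallouët, *Non-linear elliptic and parabolic equations involving measure data*, J. Funct. Anal. 87 (1989), 149–169.

[BP] M. Bonk and P. Poggi-Corradini, *The Rickman–Picard theorem*, Ann. Acad. Sci. Fenn. Math. 44 (2019), 615–633.

[DS] T.-C. Dinh and N. Sibony, *Dynamics in several complex variables: endomorphisms of projective spaces and polynomial-like mappings*, arXiv:0810.0811.

[EL] A. Eremenko and J. L. Lewis, *Uniform limits of certain A-harmonic functions with applications to quasiregular mappings*, Ann. Acad. Sci. Fenn. Ser. A I Math. 16 (1991), 361–375.

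[FK] A. Fletcher and I. Krishtal, *Sobolev mixing constants and compactness in rational moduli space*, arXiv:2609.19301.

[FLM] A. Freire, A. Lopes and R. Mañé, *An invariant measure for rational maps*, Bol. Soc. Brasil. Mat. 14 (1983), 45–62.

[G] V. Guedj, *Propriétés ergodiques des applications rationnelles*, arXiv:math/0611302.

[H] E. Hebey, *Nonlinear Analysis on Manifolds: Sobolev Spaces and Inequalities*, Courant Lecture Notes 5, American Mathematical Society, 2000.

[HKM] J. Heinonen, T. Kilpeläinen and O. Martio, *Nonlinear Potential Theory of Degenerate Elliptic Equations*, Oxford University Press, 1993.

[K1] I. Kangasniemi, *Sharp cohomological bound for uniformly quasiregularly elliptic manifolds*, Amer. J. Math. 143 (2021); arXiv:1711.11410.

[K2] I. Kangasniemi, *Notes on quasiregular maps between Riemannian manifolds*, arXiv:2109.01638.

[KP] I. Kangasniemi and P. Pankka, *Uniform cohomological expansion of uniformly quasiregular mappings*, Proc. London Math. Soc. 118 (2019); arXiv:1708.01451.

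[L] M. Lyubich, *Entropy properties of rational endomorphisms of the Riemann sphere*, Ergodic Theory Dynam. Systems 3 (1983), 351–385.

[OP] Y. Okuyama and P. Pankka, *Equilibrium measures for uniformly quasiregular dynamics*, J. London Math. Soc. 89 (2014); arXiv:1204.6503.

[R] S. Rickman, *Quasiregular Mappings*, Springer, 1993.
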